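\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Cover}{\mathsf{Cover}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\valid}{\mathsf{valid}}
\newcommand{\invalid}{\mathsf{invalid}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\rn}[1]{\textsf{[#1]}}
\newcommand{\ob}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof that IC3 Decides Coverability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kloos, Majumdar, Niksic, and Piskac that IC3 decides coverability for downward-finite well-structured transition systems. The proof replaces the vector of over-approximations kept by IC3 with a single integer label on states, as in augmenting path algorithms for maximum flow. Labels never fall, they increase by at most one along a transition, and a gap among them yields an inductive invariant. Termination then follows from the pigeonhole principle.

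The argument covers all nondeterministic choices of the procedure. It also bounds the number of steps by a quadratic function of the size of a finite set of states determined by the input.
\end{abstract}

\section{Introduction}

Bradley's IC3 algorithm \cite{Bradley,EMB} proves safety by refining a sequence of \emph{frames}, where the $i$-th frame contains all states reachable within $i$ steps. It succeeds when two consecutive frames agree. In a finite state space the frames cannot grow forever, but each extension to infinite-state systems, such as those in \cite{HB,KBIRS}, needs its own termination argument.

Kloos, Majumdar, Niksic, and Piskac \cite{KMNP} extended IC3 to the coverability problem for well-structured transition systems (WSTS) \cite{ACJT,FS}. Their main theorem says that the procedure is sound for every WSTS, that it terminates on unsafe instances, and that it terminates on safe instances if the WSTS is \emph{downward-finite}. Petri nets, broadcast protocols, and lossy channel systems all belong to this class.

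Their proof works with the frames as sets. Besides four frame invariants, it uses lemmas on paths from queued states, on the bases of the frames, and on convergent chains of frames. It also builds a lexicographic order on states of the algorithm, proves it well-founded, and shows that the rules decrease it. Kori et al.\ \cite{Kori22,Kori23} later analyzed IC3 over complete lattices. The criterion of \cite{Kori22} for safe instances forbids infinite ascending chains below the property, and such chains already exist for Petri nets. One may therefore ask whether the theorem has a direct proof.

In this paper, we give one. We label each state with the index of the first frame that contains it. The vector of frames becomes one monotone function, and the only update to it is to raise the labels above some state. A single lemma records the invariants of this function. Two consecutive frames agree exactly when a label is missing. Every positive label that occurs is carried by a member of a fixed finite set, so a label must go missing once there are more frames than members. No order on states of the algorithm and no convergence argument for frames is needed.

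Distance labels and the gap test come from maximum flow algorithms \cite{GT,AO,DM}, and our count follows their usual analysis. That frames bound distances is well known; see Suda \cite{Suda}. The delta encoding of \cite{EMB} likewise stores one level per clause. From \cite{KMNP} we keep the finite set of generalizations and the case analysis for progress. Our invariant (I3) is their disjointness lemma in terms of labels, and it also appears in \cite{Kori23}. We use no result of these papers in the proof.

Two rules of \cite{KMNP} must be read as the proofs there use them, since termination fails for the rules as printed. Section~\ref{sec:alg} states the readings, and Appendix~\ref{app} shows that they are needed.

\section{Preliminaries}

\noindent\emph{Well-quasi Orders.}
Let $\preceq$ be a quasi-order on $\Sigma$. A sequence $x_0,x_1,\ldots$ is \emph{bad} if $x_j\not\preceq x_k$ whenever $j<k$, and $\preceq$ is a \emph{well-quasi-order} (wqo) if all bad sequences are finite. We write $\up Y$ and $\dn Y$ for the upward and downward closure of a set or an element. In a wqo, every set $Y$ has a finite subset $\min Y$ of minimal elements with $Y\subseteq\up\min Y$, and we fix one. Thus a downward-closed set that meets $Y$ also meets $\min Y$. We call the wqo \emph{downward-finite} when all the sets $\dn x$ are finite.

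\smallskip
\noindent\emph{Well-structured Transition Systems.}
A WSTS $(\Sigma,I,\to,\preceq)$ is a transition system with finitely many initial states $I$ and a \emph{compatible} wqo: if $x\to y$ and $x\preceq x'$, then $x'\to^* y'$ for some $y'\succeq y$. Let $\pre(Y)$ be the set of states with a successor in $Y$, and let $\Cover$ be the downward closure of the set of reachable states. Given a downward-closed set $P$, the \emph{coverability problem} is to decide whether $\Cover\subseteq P$. The usual effectiveness assumptions are needed to run the algorithm, but play no part in the proofs.

We fix a WSTS and a set $P$ throughout. Backward search \cite{ACJT} computes the upward-closed sets\footnote{In \cite{KMNP} the sets $U_j$ are defined without $\up$ and taken to be upward-closed. The two definitions then agree.}
\[
U_0:=\Sigma\setminus P,\qquad U_{j+1}:=U_j\cup\up\pre(U_j).
\]

\begin{lemma}\label{lem:back}
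$\Cover\not\subseteq P$ if and only if $I$ meets some $U_j$.
\end{lemma}

\begin{proof}
Let $W$ be the set of states with a path to $U_0$. Since $P$ is downward-closed, $\Cover\not\subseteq P$ if and only if $I$ meets $W$. The set $W$ contains $U_0$, is closed under $\pre$, and is upward-closed by compatibility, so it contains every $U_j$. Conversely, a path of length $j$ to $U_0$ starts in $U_j$. \qed
\end{proof}

\section{IC3 for Coverability}

\subsection{Algorithm}\label{sec:alg}

Figure~\ref{fig:rules} lists the rules. Apart from $\Init$, $\valid$, and $\invalid$, a state of the algorithm has the form $\R\mid Q$. Here $\R=(R_0,\ldots,R_N)$ is the vector of frames, and $Q$ is a priority queue of pairs $\ob ai\in\Sigma\times\NN$, ordered by the \emph{level} $i$. An \emph{execution} is a sequence of steps from $\Init$. The generalizations of a state $a$ are
\[
\Gen_i(a):=\{\,b\preceq a \mid \up b\cap I=\emptyset,\ \ \pre(\up b)\cap R_i\subseteq\up b\,\}.
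\]
We write $\R[b,i]$ for the result of removing $\up b$ from $R_1,\ldots,R_i$, and say that a step making this update \emph{blocks $b$ at level $i$}. The \emph{pivots} are the states blocked so far, together with the elements of $B:=\min(\Sigma\setminus\dn I)$.

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
Rule & Premises & Step\\
\hline
\rn{Initialize} & & $\Init\mapsto\dn I\mid\emptyset$\\
\rn{CandidateNondet} & $a\in R_N\setminus P$ & $\R\mid\emptyset\mapsto\R\mid\{\ob aN\}$\\
\rn{DecideNondet} & $\min Q=\ob ai$, $i>0$, & $\R\mid Q\mapsto\R\mid Q\cup\{\ob b{i-1}\}$\\
 & $b\in\pre(\up a)\cap R_{i-1}$ & \\
\rn{Conflict} & $\min Q=\ob ai$, $i>0$, & $\R\mid Q\mapsto\R[b,i]\mid Q\setminus\{\ob ai\}$\\
 & $\pre(\up a)\cap R_{i-1}\subseteq\up a$, & \\
 & $b\in\Gen_{i-1}(a)$ & \\
\rn{Induction} & $r$ a pivot, $1\le i\le N$, & $\R\mid\emptyset\mapsto\R[b,i]\mid\emptyset$\\
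 & $b\in\Gen_{i-1}(r)\cap R_i$ & \\
\rn{Unfold} & $R_N\subseteq P$ & $\R\mid\emptyset\mapsto(R_0,\ldots,R_N,\Sigma)\mid\emptyset$\\
\rn{ModelSyn} & $\min Q=\ob a0$ & $\R\mid Q\mapsto\invalid$\\
\rn{ModelSem} & $\min Q=\ob ai$, $I\cap\up a\ne\emptyset$ & $\R\mid Q\mapsto\invalid$\\
\rn{Valid} & $R_i=R_{i+1}$, $i<N$ & $\R\mid Q\mapsto\valid$\\
\hline
\end{tabular}
\caption{The generic rules of \cite{KMNP}. We shift the index of \rn{Induction} by one. We also omit the premise $b\notin\up a$ of \rn{DecideNondet}, which can only allow more steps.}
\label{fig:rules}
\end{figure}

We read the rules of \cite{KMNP} as follows.
\begin{enumerate}
\item \rn{Induction} must change a frame. The premise $b\in R_i$ excludes exactly the steps that do nothing, because the frames are nested and downward-closed by (I1) below.
\item \rn{Induction} generalizes a previously removed state, as the text of \cite{KMNP} explains. We allow any pivot. Up to equivalence, this also covers the minimal elements of the complement of every frame.
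\item The restricted rule \rn{Decide} of Section~\ref{sec:term} requires $b\in\pre(\up a)$, as in the progress proof of \cite{KMNP}. The printed rule has $b\to a$.
\end{enumerate}

\subsection{Soundness}

Along an execution we maintain a \emph{label} $\ell(x)\in\NN$ for each $x\in\Sigma$. \rn{Initialize} sets $\ell=0$ on $\dn I$ and $\ell=1$ elsewhere. Blocking $b$ at level $i$ performs
\[
\ell(x):=\max(\ell(x),\,i+1)\qquad\text{for all }x\in\up b.
\]
No other step changes $\ell$. In particular, labels never fall.

\begin{lemma}[Invariants]\label{lem:inv}
Every reachable state $\R\mid Q$ satisfies the following.
\begin{description}
\item[(I1)] $\ell$ is monotone, $\ell\le N+1$, and $R_k=\{x\mid\ell(x)\le k\}$ for $0\le k\le N$.
\item[(I2)] If $x\to y$, then $\ell(y)\le\ell(x)+1$.
\item[(I3)] $\ell\ge N-j$ on $U_j$, for every $j$.
\item[(I4)] The levels in $Q$ are $m,\ldots,N$ for some $0\le m\le N+1$, each occurring once. Every $\ob ai\in Q$ has $\ell(a)\le i$ and $a\in U_{N-i}$.
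\end{description}
\end{lemma}

\begin{proof}
All four hold after \rn{Initialize}. We check that each step preserves them.

(I1) Blocking $b$ at level $i\le N$ keeps $\ell$ monotone and at most $N+1$. It removes $\up b$ from the sets $\{\ell\le k\}$ with $k\le i$ and leaves the others alone. This matches the update of the frames, since $\up b$ misses $I$ and hence misses $R_0=\dn I$. \rn{Unfold} appends $\Sigma=\{\ell\le N+1\}$.

(I2) Only a step that raises $\ell(y)$ matters. It blocks some $b\preceq y$ at a level $i$ and sets $\ell(y)=i+1$. As $x\in\pre(\up b)$, the definition of $\Gen_{i-1}$ gives $x\in\up b$ or $x\notin R_{i-1}$. Either way, $\ell(x)\ge i$ after the step.

(I3) The case $j=0$ is preserved because \rn{Unfold} increments $N$ only when all of $U_0$ has label $N+1$. The other cases follow by induction on $j$. An element of $U_{j+1}\setminus U_j$ lies above some $x$ with $x\to y\in U_j$, so its label is at least $\ell(x)\ge\ell(y)-1\ge N-j-1$.

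(I4) \rn{CandidateNondet} adds an element of $R_N\cap U_0$ at level $N$. \rn{DecideNondet} adds an element of $R_{i-1}\cap\pre(U_{N-i})\subseteq R_{i-1}\cap U_{N-i+1}$ just below the lowest level $i$. \rn{Conflict} removes the lowest level $i$ and raises no label beyond $i+1$, while the remaining levels are at least $i+1$. \rn{Induction} and \rn{Unfold} need an empty queue. \qed
\end{proof}

By (I1), \rn{Valid} applies exactly when there is a \emph{gap}, that is, when one of $1,\ldots,N$ is the label of no state.

\begin{theorem}[Soundness of $\valid$]\label{thm:valid}
For every WSTS, if $\Init\mapsto^*\valid$, then $\Cover\subseteq P$.
\end{theorem}

\begin{proof}
Some label $i+1\le N$ is missing. The downward-closed set $R_i=\{\ell\le i\}$ contains $I$, and by (I2) no transition leaves it. By (I3) with $j=0$, it lies in $P$. So $\Cover\subseteq R_i\subseteq P$. \qed
\end{proof}

\begin{theorem}[Soundness of $\invalid$]\label{thm:invalid}
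For every WSTS, if $\Init\mapsto^*\invalid$, then $\Cover\not\subseteq P$.
\end{theorem}

\begin{proof}
Before the last step, some $\ob ai\in Q$ has $I\cap\up a\ne\emptyset$. For \rn{ModelSem} this is a premise. For \rn{ModelSyn}, (I4) gives $\ell(a)=0$, so $a\in\dn I$. Since $\up a\subseteq U_{N-i}$ by (I4), Lemma~\ref{lem:back} applies. \qed
\end{proof}

\subsection{Termination}\label{sec:term}

For termination, Kloos et al.\ restrict the queued states to the sets
\[
D_0:=\min U_0,\qquad D_{j+1}:=\Bigl(\,\bigcup_{a\in D_j}\min\pre(\up a)\Bigr)\setminus U_j .
\]
The rule \rn{Candidate} is \rn{CandidateNondet} with the extra premise $a\in D_0$. The rule \rn{Decide} is \rn{DecideNondet} with the extra premise $b\in D_{N-i+1}$. From here on these replace the generic rules. They only remove steps, so the results above still hold. Moreover, every $\ob ai\in Q$ now has $a\in D_{N-i}$, since $N$ is constant while $Q$ is nonempty.

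\begin{lemma}\label{lem:D}
The set $D:=\bigcup_j D_j$ is finite.
\end{lemma}

\begin{proof}
By induction, each $D_j$ is a finite subset of $U_j$. For $k>j$, the set $D_k$ misses $U_j\supseteq\up D_j$. One element from each $D_j$ would thus form an infinite bad sequence. So some $D_j$ is empty, and then all later ones are. \qed
\end{proof}

\begin{proposition}[Progress]\label{prop:progress}
In every reachable state $\R\mid Q$, some rule other than \rn{Induction} applies. Hence a maximal finite execution ends in $\valid$ or $\invalid$.
\end{proposition}

\begin{proof}
If $Q$ is empty, then either $R_N\subseteq P$ and \rn{Unfold} applies, or the downward-closed set $R_N$ meets $\min U_0$ and \rn{Candidate} applies.

Otherwise let $\min Q=\ob ai$. We may assume $i>0$ and $I\cap\up a=\emptyset$, or else \rn{ModelSyn} or \rn{ModelSem} applies. If $R_{i-1}$ misses $\pre(\up a)$, then \rn{Conflict} applies with $b=a$. If not, $R_{i-1}$ contains some $b\in\min\pre(\up a)$. Then $\ell(b)<i$, so $b\notin U_{N-i}$ by (I3). As $a\in D_{N-i}$, we get $b\in D_{N-i+1}$, and \rn{Decide} applies. \qed
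\end{proof}

\begin{proposition}[Bounded executions]\label{prop:bounded}
An execution in which $N$ stays bounded is finite.
\end{proposition}

\begin{proof}
Just before $b$ is blocked at level $i$, we have $\ell(b)\le i$. For \rn{Induction} this is a premise, and for \rn{Conflict} it follows from $b\preceq a$ and (I4). Ever after, $\ell>i$ on $\up b$. So the states blocked at any one level form a bad sequence, and there are finitely many \rn{Conflict} and \rn{Induction} steps.

\rn{Candidate} and \rn{Decide} lengthen the queue, only \rn{Conflict} shortens it, and $|Q|\le N+1$. Hence these steps are also finite in number. Finally, each \rn{Unfold} increments $N$. \qed
\end{proof}

It remains to bound $N$.

\begin{theorem}[Termination when $\Cover\not\subseteq P$]\label{thm:unsafe}
For every WSTS with $\Cover\not\subseteq P$, every maximal execution is finite and ends in $\invalid$.
\end{theorem}

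\begin{proof}
Lemma~\ref{lem:back} gives some $x\in I\cap U_k$. By (I3), we always have $0=\ell(x)\ge N-k$. So $N$ is bounded, and Propositions~\ref{prop:progress} and~\ref{prop:bounded} with Theorem~\ref{thm:valid} give the claim. \qed
\end{proof}

As in \cite{KMNP}, the safe case assumes that the algorithm notices success. Call an execution \emph{eager} if it takes \rn{Valid} as soon as that rule is enabled.

\begin{theorem}[Termination when $\Cover\subseteq P$]\label{thm:safe}
For every downward-finite WSTS with $\Cover\subseteq P$, every maximal eager execution is finite and ends in $\valid$.
\end{theorem}

\begin{proof}
The set $F:=\dn(D\cup B)$ is finite, by Lemma~\ref{lem:D} and downward-finiteness. It contains all pivots, since each blocked state lies below an element of $D$ or below an earlier pivot.

Every positive label that occurs is the label of a pivot. Indeed, let $\ell(x)=v>0$. The step that gave $x$ this label, whether \rn{Initialize} or a blocking step, made $\ell(b)\ge v$ for some pivot $b\preceq x$. Now $v\le\ell(b)\le\ell(x)=v$.

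When an eager execution takes \rn{Unfold}, there is no gap. So $1,\ldots,N$ are all labels of elements of $F$, and $N\le|F|$. Thus $N\le|F|+1$ throughout, and Propositions~\ref{prop:progress} and~\ref{prop:bounded} with Theorem~\ref{thm:invalid} give the claim. \qed
\end{proof}

This completes the proof of the main theorem of \cite{KMNP}. The same argument also counts the steps.

\begin{corollary}\label{cor:count}
On a downward-finite WSTS, safe or not, an eager execution has at most $2(|F|+2)^2$ steps.
\end{corollary}

\begin{proof}
Let $n=|F|$. The bound $N\le n+1$ did not use $\Cover\subseteq P$. No state is blocked twice at one level, so there are at most $n(n+1)$ blocking steps. There are then at most $n(n+1)+n+2$ additions to the queue, at most $n+1$ unfoldings, and one first and one last step. The sum is $2n^2+4n+5$. \qed
\end{proof}

Downward-finiteness was used only to make $F$ finite. An example from \cite{KMNP} shows that it cannot simply be dropped. Take $\Sigma=\NN\cup\{\omega\}$, $I=\{0\}$, and $P=\NN$, with $x\to x+1$ and $\omega\to\omega$. At each level $N$ the candidate $\omega$ can be generalized to $N+1$, and no gap ever opens.

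\section{Coverability for Petri Nets}

For Petri nets, Corollary~\ref{cor:count} becomes explicit. Consider a net with $k$ places, initial marking $m_0$, and arc weights at most $w$. Let $c$ bound all entries of the markings in $D_0\cup B$. Each element of $B$ has $m_0(s)+1$ tokens on one place $s$ and none elsewhere, so $c$ can be read off the input.

A transition that consumes $\mathbf g$ and produces $\mathbf h$ leads into $\up\mathbf a$ exactly from the markings above $\mathbf g+\max(\mathbf a-\mathbf h,\mathbf 0)$. Hence the entries in $D_j$ are at most $c+jw$. If backward search stabilizes with $U_L=U_{L+1}$, then $D_j$ is empty for $j>L$, and
\[
|F|\le(c+Lw+1)^k .
\]
By Rackoff's theorem \cite{Rackoff}, a shortest covering path has length at most doubly exponential in the size of the net and the target, whatever its first marking. So $L$ is at most doubly exponential (see also \cite{BG}). The same is then true of the length of every eager execution, however it chooses generalizations.

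\begin{thebibliography}{10}

\bibitem{ACJT}
P.A. Abdulla, K.~\v{C}er\={a}ns, B.~Jonsson, and Y.-K. Tsay.
\newblock General decidability theorems for infinite-state systems.
\newblock In {\em LICS'96}, pages 313--321. IEEE, 1996.

\bibitem{AO}
R.K. Ahuja and J.B. Orlin.
\newblock Distance-directed augmenting path algorithms for maximum flow and parametric maximum flow problems.
\newblock {\em Naval Research Logistics}, 38(3):413--430, 1991.

\bibitem{BG}
L.~Bozzelli and P.~Ganty.
\newblock Complexity analysis of the backward coverability algorithm for {VASS}.
\newblock In {\em RP'11}, LNCS 6945, pages 96--109. Springer, 2011.

\bibitem{Bradley}
A.R. Bradley.
\newblock {SAT}-based model checking without unrolling.
\newblock In {\em VMCAI'11}, pages 70--87. Springer, 2011.

\bibitem{DM}
U.~Derigs and W.~Meier.
\newblock Implementing {G}oldberg's max-flow-algorithm: a computational investigation.
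\newblock {\em Zeitschrift f\"ur Operations Research}, 33:383--403, 1989.

\bibitem{EMB}
N.~Een, A.~Mishchenko, and R.~Brayton.
\newblock Efficient implementation of property directed reachability.
\newblock In {\em FMCAD'11}, pages 125--134, 2011.

\bibitem{FS}
A.~Finkel and P.~Schnoebelen.
\newblock Well-structured transition systems everywhere!
\newblock {\em Theor. Comput. Sci.}, 256(1--2):63--92, 2001.

\bibitem{GT}
A.V. Goldberg and R.E. Tarjan.
\newblock A new approach to the maximum-flow problem.
\newblock {\em J. ACM}, 35(4):921--940, 1988.

\bibitem{HB}
K.~Hoder and N.~Bj{\o}rner.
\newblock Generalized property directed reachability.
\newblock In {\em SAT'12}, pages 157--171. Springer, 2012.

\bibitem{KBIRS}
A.~Karbyshev, N.~Bj{\o}rner, S.~Itzhaky, N.~Rinetzky, and S.~Shoham.
\newblock Property-directed inference of universal invariants or proving their absence.
\newblock {\em J. ACM}, 64(1), 2017.

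\bibitem{KMNP}
J.~Kloos, R.~Majumdar, F.~Niksic, and R.~Piskac.
\newblock Incremental, inductive coverability.
\newblock In {\em CAV'13}. Springer, 2013.
\newblock We refer to the full version, arXiv:1301.7321.

\bibitem{Kori23}
M.~Kori, F.~Ascari, F.~Bonchi, R.~Bruni, R.~Gori, and I.~Hasuo.
\newblock Exploiting adjoints in property directed reachability analysis.
\newblock In {\em CAV'23}. Springer, 2023. arXiv:2307.02817.

\bibitem{Kori22}
M.~Kori, N.~Urabe, S.~Katsumata, K.~Suenaga, and I.~Hasuo.
\newblock The lattice-theoretic essence of property directed reachability analysis.
\newblock In {\em CAV'22}. Springer, 2022. arXiv:2203.14261.

\bibitem{Rackoff}
C.~Rackoff.
\newblock The covering and boundedness problems for vector addition systems.
\newblock {\em Theor. Comput. Sci.}, 6:223--231, 1978.

\bibitem{Suda}
M.~Suda.
\newblock Property directed reachability for automated planning.
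\newblock {\em J. Artif. Intell. Res.}, 50:265--319, 2014.

\end{thebibliography}

\appendix
\section{The readings of the rules are needed}\label{app}

Without any one of the three readings in Section~\ref{sec:alg}, Theorem~\ref{thm:unsafe} or Theorem~\ref{thm:safe} fails on a downward-finite system. The examples below are not used in the proofs.

\begin{enumerate}
\item \emph{Idle steps.} Order $\{0,1,2,3\}$ by equality, and let $I=\{0\}$, $P=\{0,1,2\}$, $0\to1$, and $2\to3$. An eager execution blocks $3$ at level $1$, then $2$ at level $1$, then $3$ at level $2$. It reaches the frames $\{0\},\{0,1\},\{0,1,2\}$ with an empty queue. Without the premise $b\in R_i$, \rn{Induction} can now block $3$ at level $2$ forever.

\item \emph{Redundant generators.} Take $\Sigma=\NN^2$, $I=\{(0,0)\}$, $P=\NN\times\{0\}$, and $(x,y)\to(x+1,y)$. Suppose $r$ may be taken from any finite generating set of $\Sigma\setminus R_{i-1}$, and so may be any state outside $R_{i-1}$. After each \rn{Unfold}, block $(N+1,0)$ at level $N$ by \rn{Induction}, and then block the candidate $(0,1)$. This gives $R_N=\{0,\ldots,N\}\times\{0\}$ for every $N$, and \rn{Valid} never applies.

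\item \emph{Exact predecessors.} Take $\Sigma=\NN$, $I=P=\{0\}$, and $x\to x+2$. After \rn{Unfold} and \rn{Candidate}, the frames are $\{0\},\NN$ and the queue holds $\ob11$. \rn{Conflict} is disabled because $0\in\pre(\up1)$. If \rn{Decide} demands $b\to1$, then no rule applies, and the execution stops without an answer.
\end{enumerate}

\end{document}
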